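\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite,hyperref}

\DeclareMathOperator{\ADF}{ADF}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\PSC}{PSC}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RePart}{Re}
\DeclareMathOperator{\ImPart}{Im}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\norm}[1]{\left\Vert{#1}\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title[All Limiting Demerit Factors of Binary Sequences]{All Limiting Autocorrelation and Crosscorrelation Demerit Factors of Binary Sequences}
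\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Pursley--Sarwate inequality constrains the two autocorrelation demerit factors and the crosscorrelation demerit factor of a pair of sequences.
Katz and Moore proved that the binary pairs attaining its lower bound are the Golay pairs.
We determine every possible limit of these three demerit factors: a triple $(a,b,c)$ of nonnegative numbers is the limit for some family of binary pairs, one of each length, if and only if $|c-1|\leq\sqrt{ab}$.
This answers a question of G\"unther and Schmidt and a question of Katz.
We also determine the possible limits for any fixed number of sequences, and we construct binary pairs that are asymptotically complementary in the uniform norm and have any prescribed limiting autocorrelation demerit factor in $[0,1]$.
These results follow from one theorem: up to a common measure-preserving change of frequency variable, the power spectra of long binary sequences uniformly approximate every continuous probability density.
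The proof starts from OpenAI's recent theorem on ultraflat Littlewood polynomials, which is the case of a constant density.
\end{abstract}

\maketitle

\section{Introduction}

A {\it sequence} here is a finitely supported family $f=(f_j)_{j\in\Z}$ of complex numbers, which we identify with the Laurent polynomial $f(z)=\sum_j f_j z^j$.
It is {\it unimodular of length $n$} if its terms have modulus $1$ at $n$ consecutive indices and vanish at all others, and it is {\it binary of length $n$} if, in addition, its terms are real.
The {\it aperiodic crosscorrelation} of sequences $f$ and $g$ at shift $s$ is $C_{f,g}(s)=\sum_j f_{j+s}\conj{g_j}$.
When $f$ and $g$ are nonzero, their {\it crosscorrelation demerit factor} and the {\it autocorrelation demerit factor} of $f$ are
\[
\CDF(f,g)=\frac{\sum_{s\in\Z}|C_{f,g}(s)|^2}{C_{f,f}(0)\,C_{g,g}(0)}
\qquad\text{and}\qquad
\ADF(f)=\CDF(f,f)-1.
\]
We call $(\ADF(f),\ADF(g),\CDF(f,g))$ the {\it demerit triple} of $(f,g)$.

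A designer of communications systems would like all three entries of the triple to be small, but they are tied together by the inequality
\begin{equation}\label{eq:PS}
|\CDF(f,g)-1|\leq\sqrt{\ADF(f)\ADF(g)}.
\end{equation}
Pursley and Sarwate \cite{Pursley-Sarwate} proved this for binary sequences.
It implies that the {\it Pursley--Sarwate criterion} $\PSC(f,g)=\sqrt{\ADF(f)\ADF(g)}+\CDF(f,g)$ is never less than $1$.
Katz and Moore \cite[Theorem 1.1]{Katz-Moore} extended \eqref{eq:PS} to all complex sequences and classified the pairs with $\PSC(f,g)=1$.
Among unimodular sequences of length greater than $1$, these are the {\it Golay pairs}, that is, the pairs for which $|f|^2+|g|^2$ is constant on the unit circle.

That classification does not say which of the triples allowed by \eqref{eq:PS} can be approached by long binary or unimodular sequences.
All the families of Golay pairs analyzed in \cite{Katz-Moore} have the limiting triple $(1/3,1/3,2/3)$.
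G\"unther and Schmidt \cite{Gunther-Schmidt} found two further families of unimodular pairs whose criterion tends to $1$, and they asked which limiting triples such families can have.
Katz \cite{Katz-survey} asked how low the limiting crosscorrelation demerit factor of binary pairs can be when the autocorrelation is required to remain good; one benchmark is the triple $(5/6,5/6,1/3)$ of Boothby and Katz \cite{Boothby-Katz}.
More recently, OpenAI proved that the autocorrelation demerit factor of binary sequences can tend to $0$ \cite{OpenAI-minimal}, which supplies the triple $(0,0,1)$.
Our first result determines all the possibilities.

\begin{theorem}\label{thm:pairs}
For $(a,b,c)\in\R^3$, the following are equivalent.
\begin{enumerate}[(i).]
\item We have $a,b\geq0$ and $\max\{0,1-\sqrt{ab}\}\leq c\leq 1+\sqrt{ab}$.
\item The point $(a,b,c)$ is a limit of demerit triples of pairs of nonzero complex sequences.
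\item There are binary sequences $f^{(n)}$ and $g^{(n)}$ of length $n$, for every $n\geq1$, whose demerit triples tend to $(a,b,c)$.
\end{enumerate}
\end{theorem}

So nothing is lost, asymptotically, by restricting the alphabet to $\{-1,1\}$ or by prescribing the length.
The question of G\"unther and Schmidt has the following answer.

\begin{corollary}
The finite limiting demerit triples of families of unimodular pairs of increasing length whose Pursley--Sarwate criterion tends to $1$ are exactly the points $(a,b,1-\sqrt{ab})$ with $a,b\geq0$ and $ab\leq1$.
Each is the limit for a family of binary pairs with one pair of every length.
\end{corollary}

Unimodular pairs with criterion exactly $1$ and lengths greater than $1$ have $\ADF(f)=\ADF(g)$ by \cite{Katz-Moore}, and we see that this restriction disappears in the limit.
As for Katz's question, if both limiting autocorrelation demerit factors are to be at most $a$, then the least limiting crosscorrelation demerit factor is $\max\{0,1-a\}$.
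In particular, $(5/6,5/6,1/6)$ and $(1,1,0)$ are limiting triples of binary pairs.

Katz and Moore asked whether all long binary (or unimodular) Golay pairs have autocorrelation demerit factors close to $1/3$.
We do not settle this.
We do show that every value in $[0,1]$ occurs as soon as $|f|^2+|g|^2$ is allowed a relative error that tends uniformly to zero.

\begin{theorem}\label{thm:golay}
Let $a\in\R$.
There are binary sequences $f^{(n)}$ and $g^{(n)}$ of length $n$, for every $n\geq 1$, with
\[
\max_{|z|=1}\left|\,|f^{(n)}(z)|^2+|g^{(n)}(z)|^2-2n\right|=o(n)
\qquad\text{and}\qquad \ADF(f^{(n)})\to a
\]
if and only if $0\leq a\leq1$.
The demerit triples of such pairs tend to $(a,a,1-a)$.
\end{theorem}

Theorem \ref{thm:pairs} extends to any fixed number of sequences.
The {\it demerit matrix} of a $k$-tuple of nonzero sequences is the $k\times k$ matrix whose $(i,j)$ entry is the crosscorrelation demerit factor of the $i$th and $j$th sequences.
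We call a matrix {\it attainable} if it is the limit of the demerit matrices of $k$-tuples of binary sequences of length $n$, as $n\to\infty$ through all positive integers.
A real matrix is {\it completely positive} if it is a finite sum of matrices $vv^T$, where the vectors $v$ have nonnegative entries.
We write $\mathbf{1}$ for a column vector of ones.

\begin{theorem}\label{thm:tuples}
For a real symmetric $k\times k$ matrix $M$, the following are equivalent.
\begin{enumerate}[(i).]
\item The matrix $\widetilde M=\begin{pmatrix}1&\mathbf{1}^T\\ \mathbf{1}&M\end{pmatrix}$ is completely positive.
\item $M$ is a limit of demerit matrices of $k$-tuples of nonzero complex sequences.
\item $M$ is attainable.
\end{enumerate}
\end{theorem}

All these results come from a theorem about the shape of $|f|^2$ on the unit circle.
Let $\T=\R/2\pi\Z$, with normalized Lebesgue measure $\mu$.
A {\it profile} is a continuous function $\gamma\colon[0,1]\to[0,\infty)$ with integral $1$.
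A map $\omega\colon\T\to[0,1]$ is {\it measure-preserving} if it carries $\mu$ to Lebesgue measure.

\begin{theorem}\label{thm:profile}
There are continuous measure-preserving maps $\omega_n\colon\T\to[0,1]$, for $n\geq1$, with the following property.
For every profile $\gamma$, there are binary sequences $f^{(n)}$ of length $n$ such that
\[
\lim_{n\to\infty}\ \max_{t\in\T}\left|\frac{|f^{(n)}(e^{it})|^2}{n}-\gamma(\omega_n(t))\right|=0.
\]
\end{theorem}

The maps $\omega_n$ do not depend on $\gamma$, and this is what gives us control of crosscorrelation.
One cannot simply take $\omega_n(t)=|t|/\pi$ for $|t|\leq\pi$, because Du \cite[Theorem 3]{Du} has shown that normalized power spectra of sequences over a finite alphabet cannot converge in $L^2$ to a multiple of the indicator function of a proper arc.
The case $\gamma=1$ of Theorem \ref{thm:profile} is the following result from a recent preprint of OpenAI.
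We use it as an input and do not reprove it.

\begin{theorem}[OpenAI \cite{OpenAI-ultraflat}]\label{thm:flat}
For every $\varepsilon\in(0,1)$ and every sufficiently large integer $N$, there is a binary sequence $p$ of length $N$ such that $(1-\varepsilon)\sqrt N\leq|p(z)|\leq(1+\varepsilon)\sqrt N$ whenever $|z|=1$.
\end{theorem}

Our construction rests on the fact that the consecutive blocks of any such ultraflat sequence occupy almost disjoint sets of frequencies.
This is closely related to Saffari's conjectures on the phase of ultraflat polynomials \cite{Saffari}, proved by Erd\'elyi \cite{Erdelyi}.
We repeat each block, with signs taken from another ultraflat sequence, so that the number of repetitions sets the power on that block's frequencies.
We then repair the modulus on the small set of frequencies where one block gives way to another, and round the terms to signs.
Discrepancy theory was used earlier to repair polynomials on exceptional arcs by Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba \cite{BBMST}.
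Our final rounding step is the one in \cite{OpenAI-ultraflat}, where the device of joining waves by matching their phase derivatives also appears.

Section \ref{sec:prelim} fixes notation and records the discrepancy estimates.
Section \ref{sec:deduce} deduces Theorems \ref{thm:pairs}, \ref{thm:golay}, and \ref{thm:tuples} from Theorem \ref{thm:profile}.
Section \ref{sec:phase} locates the frequencies occupied by a block of an ultraflat sequence, and Section \ref{sec:repair} shows how to repair the modulus.
Section \ref{sec:construct} contains the construction and the proof of Theorem \ref{thm:profile}.
Section \ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

When a Laurent polynomial is treated as a function of $t\in\T$, it is evaluated at $z=e^{it}$.
We write $\norm{F}$ for the supremum norm of a function $F$, and $\widehat F(s)=\int_\T F(t)e^{-ist}\,d\mu$ when $F$ is defined on $\T$.
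A {\it test function} is a smooth, compactly supported function $\varphi\colon\R\to\R$.
By Fourier inversion, $\varphi(y)=\int_\R\kappa(u)e^{iuy}\,du$ for an integrable function $\kappa$, which we call the {\it kernel} of $\varphi$.
If $F$ is continuous on $\T$, then comparing Fourier coefficients gives
\begin{equation}\label{eq:multiplier}
\int_\R\kappa(u)F(t+u/n)\,du=\sum_{s\in\Z}\varphi(s/n)\widehat F(s)e^{ist}.
\end{equation}

The {\it power spectrum} of a nonzero sequence $f$ is $P_f=|f|^2/C_{f,f}(0)$, a nonnegative function on $\T$ with integral $1$.
The numbers $C_{f,g}(s)$ are the Fourier coefficients of $f\conj g$, so Parseval's identity gives
\begin{equation}\label{eq:gram}
\CDF(f,g)=\int_\T P_fP_g\,d\mu,\qquad \ADF(f)=\int_\T(P_f-1)^2\,d\mu.
\end{equation}

We need the following form of Spencer's theorem \cite{Spencer} (see also \cite[Section 3]{OpenAI-ultraflat}).
There is an absolute constant $C$ such that any $d$ vectors in $[-1,1]^D$, with $1\leq d\leq D$, have a signed sum whose coordinates are at most $C\sqrt{d\log(2D/d)}$ in absolute value.
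Separating real and imaginary parts, and using $\log(4x)\leq2\sqrt x$, we obtain a cruder but more convenient statement.

\begin{lemma}\label{lem:spencer}
There is an absolute constant $C_0$ such that if $d\leq D$ and $v_1,\ldots,v_d\in\C^D$ have coordinates of modulus at most $1$, then for some signs $\sigma_j\in\{-1,1\}$ every coordinate of $\sum_j\sigma_jv_j$ has modulus at most $C_0(dD)^{1/4}$.
\end{lemma}

The next lemma is a weak form of the rounding lemma in \cite[Section 3]{OpenAI-ultraflat}.
We include its short proof.

\begin{lemma}\label{lem:round}
There is an absolute constant $C_1$ with the following property.
Let $y$ be a sequence with terms in $[-1,1]$, supported in a set $I$ of $n$ consecutive integers, and suppose that $\sum_{s\in I}(1-|y_s|)\leq\theta n$ with $\theta>0$.
Then $\norm{f-y}\leq C_1\theta^{1/4}\sqrt n$ for some binary sequence $f$ with support $I$.
\end{lemma}
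\begin{proof}
We may assume that $I=\{0,\ldots,n-1\}$.
By Bernstein's inequality, the supremum norm of a polynomial of degree less than $n$ is at most twice its largest modulus at the $8n$th roots of unity, so we need only estimate $f-y$ at these roots $\zeta$.

Write $y_s=\epsilon_s(1-2d_s)$ with $\epsilon_s\in\{-1,1\}$ and $0\leq d_s\leq1/2$, so that $\sum_s d_s\leq\theta n$.
Round each $d_s$ down to a multiple of $2^{-J}$, with $J$ so large that $y$ changes by at most $\theta^{1/4}\sqrt n$ in norm.
Then do the following for $j=J,J-1,\ldots,1$.
There are at most $\min\{n,2^j\theta n\}$ indices $s$ for which $2^jd_s$ is odd.
Apply Lemma \ref{lem:spencer} to their vectors $(\epsilon_s\zeta^s)_\zeta$, reverse all the resulting signs $\sigma_s$ if their sum is positive, and replace $d_s$ by $d_s+\sigma_s2^{-j}$ at these indices.
Every $d_s$ is now a multiple of $2^{1-j}$ in $[0,1]$, and $\sum_s d_s$ has not increased.
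At the end each $d_s$ is $0$ or $1$, so we have a binary sequence.
The total change made by these steps at any $\zeta$ is at most
\[
\sum_{j\geq1}2^{1-j}C_0(2^j\theta n\cdot 8n)^{1/4}=O(\theta^{1/4}\sqrt n).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:pairs}, \ref{thm:golay}, and \ref{thm:tuples}}\label{sec:deduce}

This section uses Theorem \ref{thm:profile}, whose proof in Sections \ref{sec:phase}--\ref{sec:construct} does not depend on anything here.
By a {\it density} we mean a nonnegative function in $L^2[0,1]$ with integral $1$.

\begin{lemma}\label{lem:gram}
The set of attainable $k\times k$ matrices is closed, and it contains the matrix $\bigl(\int_0^1\gamma_i\gamma_j\bigr)_{i,j}$ for all densities $\gamma_1,\ldots,\gamma_k$.
\end{lemma}
\begin{proof}
A matrix is attainable exactly when its distance from the set of demerit matrices of binary $k$-tuples of length $n$ tends to $0$.
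This is a closed condition by the triangle inequality.
Profiles are $L^2$-dense among densities, so we may assume that the $\gamma_i$ are profiles.
Apply Theorem \ref{thm:profile} to each of them.
By \eqref{eq:gram}, the $(i,j)$ entry of the resulting demerit matrix is
\[
\int_\T(\gamma_i\circ\omega_n)(\gamma_j\circ\omega_n)\,d\mu+o(1)=\int_0^1\gamma_i\gamma_j+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Clearly (iii) implies (ii), and (ii) implies (i) by \eqref{eq:PS} and the nonnegativity of demerit factors.
Assume (i).
By Lemma \ref{lem:gram}, we need densities $\gamma_1,\gamma_2$ with
\[
\textstyle\left(\int\gamma_1^2-1,\ \int\gamma_2^2-1,\ \int\gamma_1\gamma_2\right)=(a,b,c).
\]
The triples of this form make up a convex set, since we can compress the domains of two pairs of densities and place them side by side.
So it is enough to treat the two extreme values of $c$.

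For $\theta>0$, let $u$ equal $\theta$ on a subinterval of $[0,1]$ of length $1/(1+\theta^2)$ and equal $-1/\theta$ elsewhere.
Then $\int u=0$ and $\int u^2=1$.
For large $\theta$, the functions $1+\sqrt a\,u$ and $1+\sqrt b\,u$ are densities, and they give $c=1+\sqrt{ab}$.
If $ab\leq1$, choose $\theta>0$ with $\sqrt a\leq\theta$ and $\theta\sqrt b\leq1$.
Then $1+\sqrt a\,u$ and $1-\sqrt b\,u$ are densities, and they give $c=1-\sqrt{ab}$.
If $ab>1$, then $[0,1]$ contains disjoint intervals of lengths $1/(1+a)$ and $1/(1+b)$, and the uniform densities on these intervals give $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:golay}]
Suppose that $\Vert P_{f^{(n)}}+P_{g^{(n)}}-2\Vert\to0$ and $\ADF(f^{(n)})\to a$.
Power spectra are nonnegative, so $\Vert P_{f^{(n)}}-1\Vert\leq1+o(1)$.
Then \eqref{eq:gram} shows that $0\leq a\leq1$ and that the demerit triples tend to $(a,a,1-a)$.

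Conversely, if $0\leq a<1$, there is a continuous $u\colon[0,1]\to[-1,1]$ with $\int u=0$ and $\int u^2=a$.
Theorem \ref{thm:profile}, applied to the profiles $1+u$ and $1-u$, gives the required pairs.
The case $a=1$ follows by a diagonal choice from the families for $a=1-1/j$, with $j=1,2,\ldots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
Clearly (iii) implies (ii).
If $M$ is the demerit matrix of sequences with power spectra $P_1,\ldots,P_k$, then $\widetilde M=\int_\T vv^T\,d\mu$ with $v=(1,P_1,\ldots,P_k)^T$.
The completely positive matrices form a closed convex cone \cite{Berman}, so (ii) implies (i).

Now assume (i), and write $\widetilde M=\sum_l v_lv_l^T$ with nonnegative vectors $v_l=(v_{l0},\ldots,v_{lk})^T$.
For $\eta>0$, put
\[
u_l=v_{l0}+\eta,\qquad s_0=\sum_lu_l^2,\qquad s_i=\sum_lu_lv_{li}\quad(1\leq i\leq k).
\]
Since the first row of $\widetilde M$ consists of ones, each of $s_0,\ldots,s_k$ is at least $1$ and tends to $1$ as $\eta\to0$.
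Partition $[0,1]$ into intervals of lengths $u_l^2/s_0$, and let $\gamma_i$ equal $s_0v_{li}/(s_iu_l)$ on the $l$th interval.
Then $\gamma_i$ is a density, and $\int\gamma_i\gamma_j=s_0M_{ij}/(s_is_j)$.
Letting $\eta\to0$, we obtain (iii) from Lemma \ref{lem:gram}.
\end{proof}

We can now give the exact tradeoff between autocorrelation and crosscorrelation for $k$ sequences.

\begin{corollary}
Let $k\geq2$ and $a\geq0$.
Among attainable $k\times k$ matrices with diagonal entries at most $1+a$, the least possible value of the largest off-diagonal entry is $\max\{0,1-a/(k-1)\}$.
\end{corollary}
\begin{proof}
By \eqref{eq:gram}, the entries of a demerit matrix are nonnegative and have sum $\int(P_1+\cdots+P_k)^2\,d\mu\geq k^2$.
This gives the lower bound.
To attain it, let $\theta=\min\{1,\sqrt{a/(k-1)}\}$, and let $\gamma_i$ equal $1+\theta(k-1)$ on $[(i-1)/k,i/k]$ and $1-\theta$ elsewhere.
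Then $\int\gamma_i^2=1+\theta^2(k-1)$, and $\int\gamma_i\gamma_j=1-\theta^2$ for $i\neq j$, so Lemma \ref{lem:gram} applies.
\end{proof}

\begin{remark}
A positive semidefinite matrix with nonnegative entries is completely positive if its order is at most $4$, and this fails in every larger order \cite{Maxfield-Minc,Berman}.
So for $k\leq3$, a symmetric matrix $M$ is attainable if and only if its entries are nonnegative and $M-\mathbf{1}\mathbf{1}^T$ is positive semidefinite.
For $k\geq4$, this natural generalization of \eqref{eq:PS} is no longer sufficient.
To see this, take a counterexample of order $k+1$, add a small positive multiple of $\mathbf{1}\mathbf{1}^T$, and rescale rows and columns by a positive diagonal matrix so that the first row and column consist of ones.
\end{remark}

\section{Blocks of Ultraflat Sequences}\label{sec:phase}

Using Theorem \ref{thm:flat}, we fix binary sequences $p^{(N)}$ with support $\{0,\ldots,N-1\}$ such that $|p^{(N)}|/\sqrt N\to1$ uniformly on $\T$.
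For large $N$ we can write
\[
p^{(N)}(e^{it})=|p^{(N)}(e^{it})|\,e^{i\alpha_N(t)},\qquad x_N(t)=\alpha_N'(t)/N,
\]
with $\alpha_N\colon\R\to\R$ real-analytic.
Since $p^{(N)}$ has real terms, $e^{i\alpha_N(-t)}=e^{-i\alpha_N(t)}$, and $x_N$ is an even real-analytic function on $\T$.

Part (ii) of the next lemma says that the value of $p^{(N)}$ at frequency $t$ comes from the terms whose indices are near $Nx_N(t)$.
Parts (i) and (iii) belong to Erd\'elyi's solution \cite{Erdelyi} of Saffari's phase problem.
One compactness argument proves all three.

\begin{lemma}\label{lem:phase}
The following hold as $N\to\infty$.
\begin{enumerate}[(i).]
\item We have $\norm{\alpha_N''}=o(N^2)$ and $\max_t\dist(x_N(t),[0,1])\to0$.
\item For every test function $\varphi$, uniformly in $t$,
\[
\frac1{\sqrt N}\sum_s\varphi(s/N)\,p^{(N)}_se^{ist}=\varphi(x_N(t))\,e^{i\alpha_N(t)}+o(1).
\]
\item The distribution of $x_N$ under $\mu$ converges weakly to the uniform distribution on $[0,1]$.
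\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (ii), it suffices to show that, given any points $t_N$ and any infinite set of values of $N$, the assertions hold at $t_N$ along some subsequence.
Consider the entire functions
\[
G_N(u)=N^{-1/2}p^{(N)}\bigl(e^{i(t_N+u/N)}\bigr).
\]
The maximum principle, applied to $p^{(N)}$ and to its reverse, gives $|G_N(u)|\leq2e^{|\ImPart u|}$ for large $N$.
By Montel's theorem, a subsequence converges locally uniformly to an entire function $G$ with the same bound, and $|G|=1$ on $\R$.
Hence $G(u)\conj{G(\conj u)}=1$ for all $u\in\C$, so $G$ has no zeros.
An entire function of exponential type without zeros is the exponential of a polynomial of degree at most $1$.
Therefore $G(u)=ce^{i\lambda u}$ with $|c|=1$ and $\lambda\in\R$.

Along this subsequence, $e^{i\alpha_N(t_N)}\to c$, and
\[
x_N(t_N)=\ImPart\frac{G_N'}{G_N}(0)\to\lambda,\qquad
\frac{\alpha_N''(t_N)}{N^2}=\ImPart\left(\frac{G_N'}{G_N}\right)'(0)\to0.
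\]
If $\varphi$ has kernel $\kappa$, then \eqref{eq:multiplier} and dominated convergence give
\[
\frac1{\sqrt N}\sum_s\varphi(s/N)\,p^{(N)}_se^{ist_N}=\int_\R\kappa(u)G_N(u)\,du\to c\,\varphi(\lambda).
\]
This proves (ii).
The left side is zero for every $\varphi$ that vanishes on $[0,1]$, so $\lambda\in[0,1]$, which completes the proof of (i).

Finally, multiply (ii) by $\conj{p^{(N)}}/\sqrt N=e^{-i\alpha_N}+o(1)$ and integrate.
The result is
\[
\int_\T\varphi(x_N)\,d\mu=\frac1N\sum_{s=0}^{N-1}\varphi(s/N)+o(1)\to\int_0^1\varphi
\]
for every test function $\varphi$, which proves (iii).
\end{proof}

\section{Repairing the Modulus on a Small Set}\label{sec:repair}

Our construction will produce a sequence whose modulus is correct except on a small set of frequencies, where it is too low.
Here we show that the deficit can be made up by changing every term only slightly, provided that the phase is of the following kind.

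\begin{definition}[Carrier]
A {\it carrier} is a family of functions $U_n=e^{i\Phi_n}$ on $\T$, defined for all large $n$, where $\Phi_n\colon\R\to\R$ is continuously differentiable and
\begin{enumerate}[(i).]
\item $U_n(-t)=\conj{U_n(t)}$ for all $t$;
\item $\Phi_n'$ is Lipschitz with constant $o(n^2)$;
\item $\max_t\dist(\Phi_n'(t)/n,[0,1])\to0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:repair}
For $0<\delta<1$ and $B\geq1$, there is a number $\beta\in(0,\delta]$, depending only on $\delta$ and $B$, with the following property.
Let $(U_n)$ be a carrier, and let $S\colon\T\to[0,B]$ and $r\colon\T\to[\delta,1]$ be continuous even functions.
Suppose that $r=1$ outside a closed set $Z$ with $\mu(Z)<\beta$ and $0,\pi\notin Z$.
Then for every sufficiently large $n$, there is a sequence $h$ with terms in $[-\delta,\delta]$ and support in $[-\delta n,(1+\delta)n]$ such that
\[
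\norm{\,\left|SrU_n+\frac{h}{\sqrt n}\right|-S\,}\leq\delta.
\]
\end{lemma}
\begin{proof}
We first choose the constants.
Let $\chi$ be a test function with values in $[0,1]$ that is supported in $[-\delta,1+\delta]$ and equals $1$ on $[-\delta/2,1+\delta/2]$, and let $\kappa$ be its kernel.
The function $\Psi(\rho,\tau)=\arccos(\rho^\tau)$ is uniformly continuous on $[\delta,1]\times[0,1]$ and vanishes when $\tau=0$.
Let $\eta$ be its modulus of continuity for the maximum metric.
Choose $Q>0$, then $K\geq1$, and then $\beta\in(0,\delta]$, so that
\begin{equation}\label{eq:constants}
\begin{gathered}
4B\int_{|u|>Q}|\kappa|\leq\frac\delta3,\qquad
4B\,\eta(Q/K)\int_\R|\kappa|\leq\frac\delta3,\\
4C_0BK\beta^{1/4}\leq\delta.
\end{gathered}
\end{equation}

The idea is to replace $r$ by a unimodular function $A$ that oscillates around it.
On $[0,\pi]$, put $\tau_1(t)=\sin^2(nt/K)$ and $\tau_2=1-\tau_1$.
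For $\nu\in\{1,2\}$, the zeros of $\tau_\nu$ cut $[0,\pi]$ into intervals, which we call {\it $\nu$-cells}.
These have length $\pi K/n$, except that the first and last may be shorter.
Let $\sigma_\nu$ be a function that takes a constant value in $\{-1,1\}$ on the interior of each $\nu$-cell; we choose these values below.
Set
\[
r_\nu=r^{\tau_\nu},\qquad
A_\nu=r_\nu+i\sigma_\nu\sqrt{1-r_\nu^2}=e^{i\sigma_\nu\Psi(r,\tau_\nu)},\qquad A=A_1A_2.
\]
Then $A$ is continuous, has modulus $1$, and equals $1$ outside $Z$, in particular near $0$ and $\pi$.
Extend it to $\T$ by $A(-t)=\conj{A(t)}$, and put $H=S(A-r)U_n$.
We have
\begin{equation}\label{eq:exact}
|SrU_n+H|=S,\qquad\norm H\leq2B,\qquad H(-t)=\conj{H(t)}.
\end{equation}
Define $h_s=\sqrt n\,\chi(s/n)\widehat H(s)$.
This sequence is real and has the required support.

We next show that $\norm{h/\sqrt n-H}\leq\delta$ for large $n$, whatever the signs.
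Let $t,t'\in[0,\pi]$ with $|t-t'|\leq Q/n$.
Between $t$ and $t'$, the functions $\tau_\nu$ vary by at most $Q/K$, and so does $r$ when $n$ is large.
If no zero of $\tau_\nu$ lies between $t$ and $t'$, then $|A_\nu(t)-A_\nu(t')|\leq\eta(Q/K)$.
If one does, then $A_\nu(t)$ and $A_\nu(t')$ are both within $\eta(Q/K)$ of $1$.
Hence $|A(t)-A(t')|\leq4\eta(Q/K)$.
This bound extends to all of $\T$, by symmetry and because $A=1$ on fixed neighborhoods of $0$ and $\pi$.
With $\lambda=\Phi_n'(t)/n$, the definition of a carrier gives $U_n(t+u/n)=e^{i\lambda u}U_n(t)+o(1)$.
Therefore
\[
|H(t+u/n)-e^{i\lambda u}H(t)|\leq4B\,\eta(Q/K)+o(1),
\]
uniformly in $t$, in $|u|\leq Q$, and in the signs.
For large $n$ we also have $\chi(\lambda)=1$ for every $t$, so by \eqref{eq:multiplier},
\[
\frac{h(e^{it})}{\sqrt n}-H(t)=\int_\R\kappa(u)\bigl(H(t+u/n)-e^{i\lambda u}H(t)\bigr)\,du.
\]
By \eqref{eq:constants}, this has modulus at most $2\delta/3+o(1)$.
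In view of \eqref{eq:exact}, the inequality in the lemma follows.

It remains to choose the signs so that $|h_s|\leq\delta$.
By symmetry, $\widehat H(s)=\frac1\pi\RePart\int_0^\pi H(t)e^{-ist}\,dt$.
Since $r_1r_2=r$, on $[0,\pi]$ we have
\begin{equation}\label{eq:split}
H=\sigma_1\cdot iSU_nr_2\sqrt{1-r_1^2}\ +\ \sigma_2\cdot iSU_nA_1\sqrt{1-r_2^2}.
\end{equation}
Both summands have modulus at most $B$ and vanish outside $Z$.
Since $Z$ is closed and avoids $0$ and $\pi$, for large $n$ the $\nu$-cells that meet $Z$ all have length $\pi K/n$, and their total length is less than $2\pi\beta$.
So there are at most $2\beta n$ of them.
The part of the $\nu$th summand on one $\nu$-cell contributes at most $BK/n$ in absolute value to each $\widehat H(s)$, and there are at most $4n$ integers $s$ with $\chi(s/n)\neq0$.
Lemma \ref{lem:spencer}, with $D=4n$, lets us choose $\sigma_1$ so that the first summand in \eqref{eq:split} contributes at most
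\[
\frac{BK}{n}\,C_0(2\beta n\cdot4n)^{1/4}\leq\frac{2C_0BK\beta^{1/4}}{\sqrt n}\leq\frac{\delta}{2\sqrt n}
\]
to each of these coefficients.
This fixes $A_1$, and we then choose $\sigma_2$ to obtain the same bound for the second summand.
Thus $|h_s|\leq\delta$ for all $s$.
\end{proof}

\section{Construction of Sequences with Prescribed Spectra}\label{sec:construct}

The following construction changes the share of the energy that each block of a sequence carries, without changing the size of the terms.

\begin{construction}[Weighted repetition]\label{con:repeat}
Split $\{0,\ldots,N-1\}$ into consecutive blocks of positive sizes $L_1,\ldots,L_m$.
Let $v_j$ be a sequence with terms in $[-1,1]$ that is supported in the $j$th block.
Let $q_1,\ldots,q_m$ be positive numbers with sum $1$, and put $w_j=q_jN/L_j$.
For large $n$, let
\[
R_j=\lfloor q_jn/L_j\rfloor,\qquad e_j=\sum_{l<j}L_l(R_l-1),
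\]
and define
\[
y^{(n)}(z)=\sum_{j=1}^m z^{e_j}\,v_j(z)\,p^{(R_j)}(z^{L_j}).
\]
This sequence has the following properties.
\begin{enumerate}[(i).]
\item Its terms lie in $[-1,1]$ and its support lies in $[0,n)$.
If $v_1+\cdots+v_m$ differs from $\pm1$ at no more than $\delta N$ indices in $[0,N)$, then $y^{(n)}$ differs from $\pm1$ at no more than $N+\delta n\max_jw_j$ indices in $[0,n)$.
\item There are carriers $(V_{j,n})_n$ such that, uniformly on $\T$ as $n\to\infty$,
\[
\frac{y^{(n)}}{\sqrt n}=\sum_{j=1}^m\sqrt{w_j}\,\frac{v_j}{\sqrt N}\,V_{j,n}+o(1).
\]
\end{enumerate}
\end{construction}
\begin{proof}
The $j$th summand of $y^{(n)}$ consists of $R_j$ consecutive signed copies of the $j$th block, starting at index $\sum_{l<j}L_lR_l$.
So the summands occupy adjacent disjoint intervals, whose total length lies in $(n-N,n]$.
Since $R_j\leq w_jn/N$, this proves (i).

For (ii), put $V_{j,n}(t)=\exp\bigl(i(e_jt+\alpha_{R_j}(L_jt))\bigr)$.
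The formula holds because $R_j/n\to w_j/N$ and $|p^{(R_j)}|/\sqrt{R_j}\to1$ uniformly, while $v_j$ is fixed.
The phase of $V_{j,n}$ has derivative $e_j+L_jR_jx_{R_j}(L_jt)$, where $0\leq e_j\leq e_j+L_jR_j\leq n$, and second derivative $L_j^2\alpha_{R_j}''(L_jt)$.
So Lemma \ref{lem:phase}(i) shows that $(V_{j,n})_n$ is a carrier.
\end{proof}

We apply this to smoothly tapered blocks of an ultraflat sequence.

\begin{proposition}\label{prop:finite}
Let $\Gamma$ be a finite set of strictly positive profiles, and let $\varepsilon>0$.
There is a continuous measure-preserving map $\omega\colon\T\to[0,1]$ such that, for every $\gamma\in\Gamma$ and every sufficiently large $\ell$, some binary sequence $f$ of length $\ell$ satisfies
\[
\norm{\frac{|f|}{\sqrt\ell}-\sqrt{\gamma\circ\omega}}\leq\varepsilon.
\]
\end{proposition}
\begin{proof}
Extend each $\gamma\in\Gamma$ continuously to $\R$ by making it constant on $(-\infty,0]$ and on $[1,\infty)$.
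Let $B\geq1$ be an upper bound for all the functions $\sqrt\gamma$.
Let $0<\delta<1$, and take $\beta$ from Lemma \ref{lem:repair}.
Constants implied by $O(\cdot)$ in this proof depend only on $B$.
It suffices to achieve an error of $O(\delta^{1/4})$.

\smallskip\noindent{\it Step 1: Choice of the blocks and of $\omega$.}
By Lemma \ref{lem:phase}(i), we can restrict $N$ to an infinite set along which $x_N(0)$ and $x_N(\pi)$ converge.
Choose $0=\xi_0<\xi_1<\cdots<\xi_m=1$, with $m\geq2$, so that each $\sqrt\gamma$ varies by at most $\delta$ on each $[\xi_{j-1},\xi_j]$, and so that the {\it cut points} $\xi_1,\ldots,\xi_{m-1}$ differ from both limits.
Partition $\R$ into $J_1=(-\infty,\xi_1)$, the intervals $J_j=[\xi_{j-1},\xi_j)$ for $1<j<m$, and $J_m=[\xi_{m-1},\infty)$.
Let $Y$ be a union of nondegenerate closed intervals centered at the cut points that has total length less than $\beta$ and contains neither limit.
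Choose test functions $\varphi_j$ with values in $[0,1]$, such that $\varphi_j$ is supported in the interior of $J_j$ and equals $1$ on $(J_j\cap[-1,2])\smallsetminus Y$.

Let $L_j$ be the number of $s\in\{0,\ldots,N-1\}$ with $s/N\in J_j$, and put
\[
v_j(z)=\sum_s\varphi_j(s/N)\,p_s^{(N)}z^s.
\]
For each $\gamma\in\Gamma$, put $q_j=\int_{\xi_{j-1}}^{\xi_j}\gamma$ and $w_j=q_jN/L_j$.
Write $x=x_N$ and $\alpha=\alpha_N$, and define
\[
\omega(t)=\mu\{t'\in\T:x(t')\leq x(t)\}.
\]
We now fix $N$ so large that the following hold for every $\gamma\in\Gamma$.
\begin{enumerate}[(a).]
\item The function $x$ is nonconstant and has values in $[-1,2]$. The closed set $Z=x^{-1}(Y)$ has $\mu(Z)<\beta$ and contains neither $0$ nor $\pi$.
\item We have $\Vert v_j/\sqrt N-\varphi_j(x)e^{i\alpha}\Vert\leq\delta/m$ for every $j$.
\item Each $L_j$ is positive, and $|\sqrt{w_j}-\sqrt\gamma|\leq2\delta$ on $J_j$.
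\item At most $\delta N$ indices $s\in[0,N)$ have $s/N\in Y$.
\item We have $\norm{\sqrt{\gamma\circ\omega}-\sqrt{\gamma\circ x}}\leq\delta$.
\end{enumerate}
Here (a) and (b) follow from Lemma \ref{lem:phase} and the choice of $Y$.
Condition (c) holds because $w_j$ tends to the mean of $\gamma$ on $[\xi_{j-1},\xi_j]$, and (d) holds because $Y$ has length less than $\delta$.
For (e), Lemma \ref{lem:phase}(iii) implies that the distribution function of $x_N$ converges uniformly to the continuous function $y\mapsto\min\{1,\max\{0,y\}\}$, and composition with this function leaves the extended $\gamma$ unchanged.

Since $x$ is nonconstant and real-analytic on $\T$, its level sets are finite.
So its distribution function is continuous, and therefore $\omega$ is continuous and measure-preserving.

\smallskip\noindent{\it Step 2: Repetition.}
Fix $\gamma\in\Gamma$, and let $y^{(n)}$ and $V_{j,n}$ come from Construction \ref{con:repeat}.
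By (c), $\sqrt{w_j}\leq B+2$.
So by (d), for large $n$, the sequence $y^{(n)}$ equals $\pm1$ at all but $O(\delta n)$ indices in $[0,n)$.
Since $\alpha$ is fixed, the functions $U_{j,n}=e^{i\alpha}V_{j,n}$ form a carrier for each $j$.
By (b), for large $n$ we have, uniformly on $\T$,
\begin{equation}\label{eq:many}
\frac{y^{(n)}}{\sqrt n}=\sum_{j=1}^m\sqrt{w_j}\,\varphi_j(x)\,U_{j,n}+O(\delta).
\end{equation}

\smallskip\noindent{\it Step 3: Joining the carriers.}
There are finitely many points of $[0,\pi]$ at which $x$ equals a cut point, and by (a) they lie in $(0,\pi)$.
Surround them by disjoint closed intervals in $(0,\pi)$, independent of $n$, on which every $\varphi_j(x)$ vanishes.
We call these intervals {\it gaps}.
On each component of the rest of $[0,\pi]$, the function $x$ stays in a single $J_j$, and there we set $U_n=U_{j,n}$.

On a gap, we continue $U_n$ from the left endpoint by prescribing the derivative of its phase.
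We take the linear function that matches the phase derivatives at the two endpoints, and add $\theta_n$ times a fixed smooth function of integral $1$ supported in the interior of the gap.
We choose $\theta_n\in[0,2\pi)$ to make $U_n$ continuous at the right endpoint.
The prescribed derivative lies within $o(n)$ of $[0,n]$, and its Lipschitz constant is at most a fixed multiple of $n$.
Finally, extend $U_n$ to $\T$ by $U_n(-t)=\conj{U_n(t)}$.
Near each of $0$ and $\pi$, the extension coincides with one of the $U_{j,n}$.
So $(U_n)$ is a carrier, and $U_n=U_{j,n}$ wherever $\varphi_j(x)\neq0$.

Put
\[
S=\sqrt{\gamma\circ x},\qquad r=\max\Bigl\{\delta,\ \sum_j\varphi_j(x)\Bigr\}.
\]
These are continuous even functions with values in $[0,B]$ and $[\delta,1]$, respectively, and $r=1$ outside $Z$.
At each point, at most one $\varphi_j(x)$ is nonzero.
So \eqref{eq:many} and (c) give
\[
\frac{y^{(n)}}{\sqrt n}=SrU_n+O(\delta).
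\]

\smallskip\noindent{\it Step 4: Repair and rounding.}
Given a large $\ell$, let $n=\lfloor(\ell-1)/(1+2\delta)\rfloor$, so that $n/\ell=1+O(\delta)$.
Take $h$ from Lemma \ref{lem:repair}, and put $y=(y^{(n)}+h)/(1+\delta)$.
Then
\[
\norm{\frac{|y|}{\sqrt\ell}-S}=O(\delta).
\]
The terms of $y$ lie in $[-1,1]$.
Its support lies in $[-\delta n,(1+\delta)n]$, and the integers in that interval are contained in a set $I$ of $\ell$ consecutive integers.
At all but $O(\delta\ell)$ indices $s\in I$ we have $y_s^{(n)}=\pm1$, and at these indices $1-|y_s|\leq2\delta$.
Hence $\sum_{s\in I}(1-|y_s|)=O(\delta\ell)$.
Lemma \ref{lem:round} gives a binary sequence $f$ of length $\ell$ with $\norm{f-y}=O(\delta^{1/4}\sqrt\ell)$.
Together with (e), this shows that $\Vert\,|f|/\sqrt\ell-\sqrt{\gamma\circ\omega}\,\Vert=O(\delta^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Let $\gamma_1,\gamma_2,\ldots$ be strictly positive profiles that are dense among all profiles in the supremum norm.
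Proposition \ref{prop:finite}, with $\Gamma=\{\gamma_1,\ldots,\gamma_k\}$ and $\varepsilon=1/k$, gives a map $\omega^{(k)}$ that works for all lengths at least some $n_k$.
We may assume that $n_1<n_2<\cdots$.
Set $\omega_n=\omega^{(k)}$ for $n_k\leq n<n_{k+1}$, and $\omega_n=\omega^{(1)}$ for $n<n_1$.

For any profile $\gamma$, let $d_n(\gamma)$ be the minimum of $\Vert\,|f|/\sqrt n-\sqrt{\gamma\circ\omega_n}\,\Vert$ over binary sequences $f$ of length $n$.
Then $d_n(\gamma_k)\to0$ for each $k$, and $d_n(\gamma)\leq d_n(\gamma_k)+\norm{\sqrt\gamma-\sqrt{\gamma_k}}$.
By density, $d_n(\gamma)\to0$.
Since $\gamma$ is bounded, the minimizing sequences satisfy the conclusion of the theorem.
\end{proof}

\section{Open Problems}\label{sec:open}

Our rounding step leaves a small error, so it does not produce exact Golay pairs.
The problems of Katz and Moore \cite[Section 8]{Katz-Moore} on such pairs therefore remain open.
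Theorem \ref{thm:golay} shows that an affirmative answer would have to use more than the estimate $|f|^2+|g|^2=(2+o(1))n$.

\begin{problem}
Which numbers in $[0,1]$, if any besides $1/3$, are limits of autocorrelation demerit factors of binary or unimodular Golay pairs of increasing length?
\end{problem}

Our theorems also give no rate of convergence, since both Theorem \ref{thm:flat} and our proof of Lemma \ref{lem:phase} are qualitative.

\begin{problem}
For each triple in Theorem \ref{thm:pairs}, is there an $\eta>0$ such that binary pairs of length $n$ approach the triple with error $O(n^{-\eta})$?
\end{problem}

\end{document}
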